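\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{parskip,amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{algorithm}{Algorithm}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Rhyb}{R_{\mathrm{hyb}}}
\newcommand{\RIS}{R_{\mathrm{IS}}}
\newcommand{\proc}[1]{\textnormal{\textsf{#1}}}

\title{Exactly Uniform Edge Sampling:\\ A Short Proof for Independent-Set and Local Graph Queries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
How many queries does it take to draw a random edge from a hidden graph with $n$ vertices and $m$ edges? Adar and Levi (2026) showed that, up to logarithmic factors, an almost-uniform edge costs $\min\{\sqrt m,\sqrt{n/\sqrt m}\}$ independent-set (IS) and local queries, or $\min\{\sqrt m,n/\sqrt m\}$ IS queries alone. Their samplers run an edge-counting algorithm and then correct several biased sampling procedures.

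We give a short, self-contained proof that needs neither counting nor bias correction. It rests on one observation about group testing. In both models the output is exactly uniform, and the expected cost is $O(\log n)$ times the expression above. We also prove both lower bounds by a single short argument.
\end{abstract}

\section{Introduction}

Counting the edges of a hidden graph and sampling one of them are two basic tasks for sublinear algorithms, and in several query models they have nearly the same cost. The \emph{local} model offers degree queries and neighbor queries. The \emph{independent-set} (IS) model of Beame et al.~\cite{BHRRS} lets an algorithm ask whether a vertex set contains an edge. The \emph{hybrid} model offers all three queries. For a graph with $n$ vertices and $m\ge1$ edges, put
\[
\Rhyb=\min\Big\{\sqrt m,\sqrt{n/\sqrt m}\Big\},
\qquad
\RIS=\min\big\{\sqrt m,\;n/\sqrt m\big\}.
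\]
Up to logarithmic factors, these are the costs of counting edges to constant accuracy in the hybrid model~\cite{AHL} and in the IS model~\cite{CLW}.

Adar and Levi~\cite{AL} proved the corresponding results for sampling. For $0<\eps<1$, an \emph{$\eps$-sampler} is an algorithm that knows $n$ but not $m$, and either returns an edge or rejects. It must return an edge with probability at least $2/3$, and conditioned on doing so it must return each edge with probability in $(1\pm\eps)/m$. Their main theorem gives an $\eps$-sampler that makes $O(\Rhyb\log n\log(n/\eps))$ hybrid queries in expectation. They also give one that makes $\RIS\cdot\mathrm{poly}(\log(n/\eps))$ IS queries in expectation, and nearly matching lower bounds.

\subsection{Our results}

We prove their main theorem \cite[Theorem~1]{AL} in a stronger form, with no rejection, no error, and one logarithmic factor fewer.

\begin{theorem}\label{th:hyb}
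There is an algorithm that, given $n$ and hybrid access to a graph with an unknown number $m\ge1$ of edges, returns each edge with probability exactly $1/m$. It makes $O(\Rhyb\log n)$ queries in expectation.
\end{theorem}

A few more lines give their result for the IS model \cite[Theorem~3]{AL}, strengthened in the same way.

\begin{theorem}\label{th:IS}
There is an algorithm that, given $n$ and IS access to a graph with an unknown number $m\ge1$ of edges, returns each edge with probability exactly $1/m$. It makes $O(\RIS\log n)$ queries in expectation.
\end{theorem}

Finally, we recover their lower bounds \cite[Theorems~2 and~4]{AL}. Both $\Rhyb$ and $\RIS$ are $O(1)$ when $m>n^2/64$, so only smaller $m$ is of interest.

\begin{theorem}\label{th:lower}
For $1\le m\le n^2/64$, there is a graph with $n$ vertices and $m$ edges on which every $\eps$-sampler makes, in expectation, $\Omega((1-\eps)\Rhyb)$ queries in the hybrid model and $\Omega((1-\eps)\RIS)$ queries in the IS model.
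\end{theorem}

The proofs use only elementary probability. No result from the papers cited here is assumed.

\subsection{Related work}

The closest work is~\cite{AL}, which contains the only earlier proof of these sampling bounds that we know of. It first estimates $m$ by the algorithm of~\cite{AHL} or~\cite{CLW}. Its hybrid algorithm then uses three degree thresholds and five samplers for different classes of edges, and its IS algorithm adds statistical degree tests. Across the two algorithms, four kinds of bias are bounded and then approximately canceled.

In the local model, Eden and Rosenbaum~\cite{ER} gave an almost-uniform sampler. Eden, Narayanan and T\v{e}tek~\cite{ENT} made it exact, given an estimate of $m$, by canceling its bias with a Bernoulli factory. We borrow from~\cite{ER} the rejection step that samples edges with a low-degree endpoint.

Several other ingredients are also known. Looking for edges in a sparse random vertex set is common to~\cite{BHRRS,CLW,AHL,AL}. Binary splitting is classical in group testing~\cite{DH}. Angluin and Chen~\cite{AC} use partitions into $O(\sqrt m)$ independent sets and extract an edge by binary search, and Beame et al.~\cite{BHRRS} use random partitions. Trying a sparse guess and a dense guess side by side follows~\cite{AHL}, and dividing the effort equally among scales follows Luby, Sinclair and Zuckerman~\cite{LSZ}. Our lower bound modifies the clique-and-biclique construction of~\cite{AHL,AL}. What we add is the acceptance rule described next and its combination with an unbiased search.

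\section{Conceptual overview}

Draw a sparse random vertex set $B$. In~\cite{AL}, an edge $uv$ is accepted when it is the only \emph{edge} in $B$. The probability of this event depends on the graph around $u$ and $v$, which causes a bias. We instead fix a vertex set $C$, the \emph{core}, and accept $uv$ when $u$ and $v$ are the only \emph{core vertices} in $B$. This event has the same probability for all edges inside $C$.

\paragraph{Searching many sets.}
The stricter rule needs $B$ to have density about $1/|C|$, so we must try about $|C|^2/m$ sets to see an edge. Binary splitting searches all of them with about $|C|/\sqrt m$ IS queries. It adds no bias: once a set contains an edge, every query that includes it has the same answer, so the search learns nothing else about it.

\paragraph{Choosing the core.}
Each term in the bounds comes from one choice of $C$.
\begin{itemize}
\item If $C$ is the set of all vertices, the cost is $n/\sqrt m$.
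\item If $C$ is the set of non-isolated vertices, then $|C|\le2m$ and the cost is about $\sqrt m$.
\item If $C$ is the set of vertices of degree above $\theta$, then $|C|\le 2m/\theta$ and the cost is about $\sqrt m/\theta$. Every edge not inside $C$ has an endpoint of degree at most $\theta$, and local queries cover those edges at cost $n\theta/m$. The two costs balance at $\sqrt{n/\sqrt m}$.
\end{itemize}

\paragraph{Avoiding the count.}
Our procedures treat all edges equally for every value of their parameters. A wrong guess for $m$ only makes success less likely, so we can keep guessing at random until an edge appears.

\section{Preliminaries}

\paragraph{Notation.}
The graph $G=(V,E)$ is simple, $V=\{1,\dots,n\}$, and $m=|E|\ge1$. (One IS query detects $m=0$.) An edge is a set of two vertices, and $d(v)$ is the degree of $v$. A vertex set is \emph{positive} if it contains an edge. The letter $r$ always denotes one of $1,2,4,\dots$. We use neighbor queries only to draw a uniform neighbor of a vertex of known degree, so either an indexed or a random-neighbor oracle will do.

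\paragraph{Random subsets.}
For $x>0$, let $\mu_x$ be the distribution of a set that contains each vertex independently with probability $x/(1+x)$. For fixed $T\subseteq C\subseteq V$,
\begin{equation}\label{eq:core}
\Pr_{B\sim\mu_x}[B\cap C=T]=x^{|T|}(1+x)^{-|C|},
\end{equation}
and $(1+x)^{-|C|}\ge\exp(-x|C|)$. A union of $t$ i.i.d.\ sets from $\mu_x$ contains each vertex independently with probability at most $tx$. By a union bound over the edges,
\begin{equation}\label{eq:union}
\Pr[\text{the union of $t$ i.i.d.\ sets from $\mu_x$ is positive}]\le t^2x^2m .
\end{equation}

\paragraph{Pseudocode conventions.}
Each step uses fresh randomness. A procedure rejects if one of its subroutines rejects or if it ends without returning anything.

\begin{definition}
A \emph{trial} is a randomized procedure that either returns an edge, in which case it \emph{succeeds}, or rejects. It is \emph{fair} if, on every graph, all edges are returned with the same probability.
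\end{definition}

A random choice among fair trials is again a fair trial.

\section{Elementary procedures}

\subsection{Binary splitting}

A \emph{splitting tree} is a binary tree of vertex sets in which every inner node is the union of its two children. To \emph{explore} it, query the root, and recurse on both children of every positive inner node. Ancestors of positive nodes are positive, so this finds all the positive nodes. If there are $P$ of them, it takes at most $2P+1$ IS queries.

\begin{lemma}\label{lem:split}
Suppose that in a random splitting tree, for all $j\ge0$, each node at depth $j$ is positive with probability at most $r^2/4^j$. Then $\E[P]<3r$.
\end{lemma}
\begin{proof}
$\E[P]\le\sum_{j\ge0}\min\{2^j,\,r^2/2^j\}=(r-1)+2r$.
\end{proof}

\subsection{Extracting an edge}

\begin{lemma}\label{lem:extract}
An edge inside a given positive set can be found with $O(\log n)$ IS queries.
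\end{lemma}
\begin{proof}
Order the set. Find its shortest positive prefix by binary search, and let $u$ be the last vertex of that prefix. Then find the shortest prefix $S$ for which $S\cup\{u\}$ is positive. This prefix ends before $u$, so it contains no edge, and hence its last vertex is adjacent to $u$.
\end{proof}

\section{Common samplers}

\subsection{Sampling a positive block}

A \emph{block} is a vertex set, possibly carrying a label. Given a distribution $\mu$ on blocks, the following procedure multiplies the probabilities of all positive blocks by a common factor.

\begin{algorithm}[$\proc{Search}(\mu,r)$]\leavevmode
\begin{enumerate}
\item Draw $r^2$ i.i.d.\ blocks from $\mu$, and make them the leaves of a complete splitting tree.
\item Explore the tree. Stop and reject if this needs more than $30r$ queries.
\item If exactly one leaf is positive, return its block.
\end{enumerate}
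\end{algorithm}

\begin{lemma}\label{lem:search}
For all $G$, $\mu$ and $r$ there is a number $\beta\ge0$ such that $\proc{Search}(\mu,r)$ returns each positive block $B$ with probability exactly $\beta\mu(B)$. Moreover, $\beta\ge r^2/2$ if
\begin{equation}\label{eq:sparse}
\Pr[\text{the union of $t$ i.i.d.\ blocks from $\mu$ is positive}]\le\frac{t^2}{4r^2}
\qquad\text{for all }t\ge1.
\end{equation}
\end{lemma}
\begin{proof}
Fix a leaf $i$. If its block is positive, then so is every node on the path from $i$ to the root, whichever positive block it is. The nodes off this path do not depend on that block. Hence there is an event $A_i$, determined by the other blocks, such that leaf $i$ is returned exactly when its block is positive and $A_i$ occurs. This proves the first claim, with $\beta=\sum_i\Pr[A_i]$.

Now assume~\eqref{eq:sparse}. By the case $t=1$, the probability that some leaf other than $i$ is positive is at most $1/4$. A node at depth $j$ is a union of $t=r^2/2^j$ blocks, so Lemma~\ref{lem:split} applies. By Markov's inequality, the probability that more than $12r$ nodes off the path are positive is at most $1/4$. The path itself has $2\log_2r+1\le2r$ nodes. If neither bad event occurs, exploration therefore takes at most $28r+1\le30r$ queries, and $A_i$ occurs. Thus $\Pr[A_i]\ge1/2$ for each of the $r^2$ leaves.
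\end{proof}

\subsection{Sampling without knowing \texorpdfstring{$m$}{m}}

\begin{lemma}\label{lem:repeat}
For each $r$, let $T_r$ be a fair trial that makes $O(r+\log n)$ queries in expectation on every graph. There is a single algorithm with the following property. If, on the input graph, $T_{r^*}$ succeeds with probability $\Omega(1)$ for some unknown $r^*\le2n$, then the algorithm returns an exactly uniform edge after $O(r^*\log n)$ queries in expectation.
\end{lemma}
\begin{proof}
In each round, draw $r\in\{1,2,4,\dots\}$ with probability $1/(2r)$, and run $T_r$ if $r\le2n$. Repeat until a round returns an edge. The rounds are i.i.d.\ fair trials, so this edge is uniform.

The expected cost of a round is $\sum_{r\le2n}O(r+\log n)/(2r)=O(\log n)$, where the sum is over powers of two. A round succeeds with probability $p=\Omega(1/r^*)$. Round $i$ is reached with probability $(1-p)^{i-1}$, independently of its own cost, so the expected total cost is $O(\log n)/p$.
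\end{proof}

\section{Using both IS and local queries}

We give one trial for each of the two terms in $\Rhyb$.

\subsection{Sampling edges of a sparse graph}

Here the core $C$ is the set of non-isolated vertices. To recognize isolated vertices, we first partition $V$ into a few independent sets. This trial uses only IS queries.

\begin{algorithm}[$\proc{Sparse-IS}(r)$]\leavevmode
\begin{enumerate}
\item Explore the infinite splitting tree with root $V$ in which each vertex of a node goes to one of the two children by a fair coin. Stop and reject if this needs more than $13r$ queries. Otherwise, the queried nodes that are not positive partition $V$ into independent sets $I_1,\dots,I_s$, with $s\le13r$.
\item Let $B\gets\proc{Search}(\mu_x,r)$ with $x=1/(2r^2)$. Extract an edge $e\subseteq B$ by Lemma~\ref{lem:extract}.
\item Return $e$ if none of the sets $(B\setminus e)\cup I_j$, for $1\le j\le s$, is positive.
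\end{enumerate}
\end{algorithm}

\begin{lemma}\label{lem:sparse}
For every $r$, $\proc{Sparse-IS}(r)$ is fair and makes $O(r+\log n)$ queries. If $\sqrt m\le r<2\sqrt m$, it succeeds with probability $\Omega(1)$.
\end{lemma}
\begin{proof}
\emph{Cost.} Extraction takes $O(\log n)$ queries, and everything else takes $O(r)$.

\emph{Fairness.} The sets $I_j$ contain no edges and cover $V$. So the test in Step~3 passes exactly when all vertices of $B\setminus e$ are isolated. Thus a block $B$ leads to the output $e$ exactly when $B\cap C=e$. Let $\alpha$ be the probability that Step~1 does not reject. By Lemma~\ref{lem:search} and~\eqref{eq:core}, every edge is returned with probability
\[
\alpha\beta x^2(1+x)^{-|C|}.
\]

\emph{Success.} Suppose that $r^2/4<m\le r^2$. In Step~1, a node at depth $j$ is positive with probability at most $m/4^j\le r^2/4^j$. Lemma~\ref{lem:split} and Markov's inequality give $\alpha\ge\Pr[P\le6r]\ge1/2$. Since $x^2m\le1/(4r^2)$, inequality~\eqref{eq:union} implies~\eqref{eq:sparse}, so $\beta\ge r^2/2$. Finally, $x|C|\le2mx\le1$. The success probability is therefore at least
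\[
m\cdot\frac12\cdot\frac{r^2}{2}\cdot\frac1{4r^4}\cdot\exp(-1)\ge\frac1{192}.\qedhere
\]
\end{proof}

\subsection{Sampling edges of a dense graph}

Here the core consists of the vertices of high degree. Given $r$, put
\[
\theta=\lfloor n/r^3\rfloor,\qquad
C=\{v:d(v)>\theta\},\qquad
x=\frac r{2n},\qquad
y=n\theta x^2\le\frac1{4r}.
\]
We reach the edges not inside $C$ by local queries and feed them into the same search. Let $\mu$ be the following distribution on labeled blocks.
\begin{itemize}
\item With probability $1/(1+y)$, the block is labeled \emph{plain} and is drawn from $\mu_x$.
\item Otherwise it is labeled \emph{local}. Draw a uniform vertex $u$. If $d(u)\le\theta$, then with probability $d(u)/\theta$ draw a uniform neighbor $v$ of $u$. The block is $\{u,v\}$ if $v$ was drawn and $(d(u),u)<(d(v),v)$ lexicographically. In all other cases it is empty.
\end{itemize}
If $\theta=0$, there are no local blocks and every edge is inside $C$. In general, a nonempty local block is an edge $e\not\subseteq C$, and each such edge arises from exactly one ordered pair $(u,v)$. So
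\begin{equation}\label{eq:local}
\mu(\text{the local block }e)=\frac y{1+y}\cdot\frac1{n\theta}=\frac{x^2}{1+y}
\qquad\text{for every edge }e\not\subseteq C.
\end{equation}

\begin{algorithm}[$\proc{Dense-Hybrid}(r)$]\leavevmode
\begin{enumerate}
\item Let $B\gets\proc{Search}(\mu,r)$.
\item If $B$ is plain, query the degrees of its vertices. Return $B\cap C$ if this set is an edge, which one IS query can check.
\item If $B$ is local, draw $B'\sim\mu_x$ and query the degrees of its vertices. Return the edge $B$ if $B'\cap C=\emptyset$.
\end{enumerate}
\end{algorithm}

\begin{lemma}\label{lem:dense}
For every $r$, $\proc{Dense-Hybrid}(r)$ is fair and makes $O(r)$ queries in expectation. If $\gamma=mr^4/n^2$ lies in $(1/32,1/2]$, it succeeds with probability $\Omega(1)$.
\end{lemma}
\begin{proof}
\emph{Cost.} The search draws at most $r^2y\le r/4$ local blocks in expectation, each costing at most three queries, and its exploration costs at most $30r$. Step~3 costs at most $nx=r/2$ in expectation. Step~2 costs at most $M+1$, where $M$ is the largest size of a plain leaf (zero if there is none). Summing over the leaves gives $\E[2^M]\le r^2(1+x)^n\le r^2\exp(r/2)$, so $\E[M]=O(r)$ by Jensen's inequality.

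\emph{Fairness.} By Lemma~\ref{lem:search} and~\eqref{eq:core}, an edge inside $C$ is returned, in Step~2, with probability
\[
\beta\cdot\frac1{1+y}\cdot x^2(1+x)^{-|C|}.
\]
By Lemma~\ref{lem:search}, \eqref{eq:local} and~\eqref{eq:core}, any other edge is returned, in Step~3, with probability
\[
\beta\cdot\frac{x^2}{1+y}\cdot(1+x)^{-|C|}.
\]
These are equal.

\emph{Success.} Suppose that $1/32<\gamma\le1/2$, and note that $x^2m=\gamma/(4r^2)$. If a union of $t$ blocks is positive, then either the union of its plain blocks is positive or one of its local blocks is nonempty. By~\eqref{eq:union} and~\eqref{eq:local}, this has probability at most
\[
t^2x^2m+tx^2m\le\frac{2\gamma t^2}{4r^2}\le\frac{t^2}{4r^2}.
\]
So $\beta\ge r^2/2$. Core vertices have degree more than $n/r^3$, so $|C|\le2mr^3/n$ and $x|C|\le\gamma\le1/2$. The success probability is therefore at least
\[
\frac{r^2}2\cdot\frac{\gamma}{4r^2}\cdot\frac{\exp(-1/2)}{1+y}\ge\frac\gamma{32}>2^{-10}.\qedhere
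\]
\end{proof}

\subsection{Sampling edges of any graph}

\begin{proof}[Proof of Theorem~\ref{th:hyb}]
Let $T_r$ run $\proc{Sparse-IS}(r)$ or $\proc{Dense-Hybrid}(r)$, each with probability $1/2$. This is a fair trial of expected cost $O(r+\log n)$.

Some power of two $r_1<2\sqrt m$ meets the success condition of Lemma~\ref{lem:sparse}. The quantity $mr^4/n^2$ is below $1/2$ at $r=1$ and grows by a factor of $16$ when $r$ doubles. So some power of two $r_2\le\sqrt{n/\sqrt m}$ meets the success condition of Lemma~\ref{lem:dense}. Apply Lemma~\ref{lem:repeat} with $r^*=\min\{r_1,r_2\}\le2\Rhyb\le2n$.
\end{proof}

\section{Using the IS oracle}

Only the dense trial used local queries. We replace it with a trial whose core is all of $V$.

\begin{algorithm}[$\proc{Dense-IS}(r)$]
Let $B\gets\proc{Search}(\mu_x,r)$ with $x=1/(2n)$. Return $B$ if $|B|=2$.
\end{algorithm}

\begin{lemma}\label{lem:denseIS}
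For every $r$, $\proc{Dense-IS}(r)$ is fair and makes at most $30r$ queries. If $n/(2\sqrt m)<r\le n/\sqrt m$, it succeeds with probability $\Omega(1)$.
\end{lemma}
\begin{proof}
Only the exploration makes queries. A positive set of size two is an edge, and by Lemma~\ref{lem:search} and~\eqref{eq:core} each edge is returned with probability $\beta x^2(1+x)^{-n}$. For $r$ in the stated range, $1/(16r^2)<x^2m\le1/(4r^2)$. So~\eqref{eq:union} implies~\eqref{eq:sparse}, and the success probability is at least $\frac{r^2}2\cdot\frac1{16r^2}\cdot\exp(-1/2)\ge\frac1{64}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:IS}]
Let $T_r$ run $\proc{Sparse-IS}(r)$ or $\proc{Dense-IS}(r)$, each with probability $1/2$. Since $\sqrt m\ge1$ and $n/\sqrt m\ge1$, the ranges in Lemmas~\ref{lem:sparse} and~\ref{lem:denseIS} each contain a power of two. Apply Lemma~\ref{lem:repeat} with the smaller of the two, which is at most $2\RIS\le2n$.
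\end{proof}

\section{Lower bounds}

The constructions in~\cite{AHL,AL} hide a biclique next to a clique. We put one side of the biclique \emph{inside} the clique. This lets us keep the base graph fixed and analyze each query separately.

\begin{proof}[Proof of Theorem~\ref{th:lower}]
Let $k=\lceil\sqrt m\rceil\le2\sqrt m\le n/4$. Since $\binom k2\le m\le\binom{2k}2$, there is a graph $G$ whose $m$ edges lie within $2k$ vertices, $k$ of which form a clique $K$. Let $W$ be the set of the other $n-2k\ge n/2$ vertices, all isolated. Choose a number $\delta$ and a set $L\subseteq W$ as follows.
\begin{itemize}
\item In the hybrid model, $\delta=\max\{1/k,\sqrt{k/n}\}$, and $L$ is a uniform subset of size $\lceil\delta|W|\rceil\le2\delta|W|$.
\item In the IS model, $\delta=\max\{1/k,k/n\}$, and $L=W$.
\end{itemize}
Let $H$ be a uniform subset of $K$ of size $\lceil\delta k\rceil\le2\delta k$. Obtain $G'$ from $G$ by adding all edges between $H$ and $L$. In both models $|H||L|\ge k^2/2\ge m/2$, so at least a third of the edges of $G'$ are new. An $\eps$-sampler therefore returns a new edge with probability at least $2(1-\eps)/9$ on $G'$, and it never does so on $G$.

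Any fixed query has different answers on $G$ and $G'$ with probability at most $2\delta$. Indeed, a set that is positive in $G$ stays positive. Any other set has at most one vertex in $K$, and it can become positive only if that vertex is in $H$. In the hybrid model, a local query at $v$ is affected only if $v\in H\cup L$.

Run the sampler on $G$ and on $G'$ with the same randomness, including any randomness of the neighbor oracle. The $Q$ queries it makes on $G$ do not depend on $H$ or $L$. By a union bound, the two runs differ with probability at most $2\delta\,\E[Q]$. Hence $\E[Q]\ge(1-\eps)/(9\delta)$. Finally, $1/\delta\ge\Rhyb/2$ in the hybrid model and $1/\delta\ge\RIS/2$ in the IS model.
\end{proof}

\end{document}
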